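\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\A}{{\cal A}}
\newcommand{\Sh}{{\cal S}}
\newcommand{\done}{\hfill$\Box$}
\begin{document}

\begin{Large}
\centerline{On Erd\H{o}s's rich line problem and a question of Elkies}
\end{Large}

\vspace*{2ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}  For every large $n$ we place $n^2$ points in the plane
so that at least $13n/4$ lines contain $n$ points each.  This passes the
constant~$3$ of Sah and Elkies, and answers Elkies's question whether
$3n+3$ lines are optimal.  We also give upper bounds for this problem
and for a related problem of Brass.

\begin{quote}
  {\em Omnia sint paribus numeris dimensa viarum.}\\
  (Let the whole be measured out in equal rows.)

  --- Virgil, {\em Georgics} II, line 284
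\end{quote}

{\bf Introduction.}
A gardener who plants $n^2$ trees in a square gets $2n+2$ rows of~$n$.
How many rows can be had from a better plan?  This is Erd\H{o}s's
``rich line problem''.  By the Szemer\'edi--Trotter theorem~\cite{ST}
the answer is $O(n)$, so the problem is to find the constant.
Erd\H{o}s suggested that the square might be asymptotically best, but
Sah~\cite{Sah} obtained $(3+o(1))n$ rows (see~\cite{Bloom}).
Elkies~\cite{Elkies} obtained $3n+3$ rows for each even $n\geq4$, and
asked whether this is the maximum.

It is not.  We exhibit $58$ rows for $n=18$, and we construct at least
$13n/4$ rows for every sufficiently large~$n$, even or odd.  To our
knowledge this is the first construction with a constant greater
than~$3$.  Its lines are those whose vectors of integer coefficients lie
in a spherical shell.  Its points are chosen from their intersections
by solving a continuous matching problem.  In the other direction we
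show that there are always fewer than $(6-\sqrt2)n$ rows.  The same
argument bounds the number of transversals in the problem of
Brass~\cite{Brass} that is the second subject of~\cite{Elkies}.
We do not determine the exact constant in either problem.

After fixing notation we recall the earlier constructions and give the
example with $n=18$.  We then count the intersections of lines with
small integer coefficients, decide which intersections to plant, and
complete the construction.  The upper bounds come next.
All the results are collected in Theorem~1, near the end of the paper.

{\bf Definitions of $T_k$ and $t_k$; double and heavy vertices.}
As in~\cite{Elkies}, let $t_k(N)$ be the largest number of lines that can
each contain exactly $k$ points of an \hbox{$N$-point} set in the real
plane, and let $T_k(N)$ be the same with ``at least~$k$''.
We work in the projective plane.  This makes no difference, because a
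rational projective transformation moves any finite set off the line at
infinity.

A {\em vertex}\/ of a finite arrangement of lines is a point on at least
two of them, and its {\em multiplicity}\/ is the number of the lines
through it.  A vertex is {\em double}\/ if its multiplicity is~$2$, and
{\em heavy}\/ otherwise.  If an arrangement of $L$ lines has $v_k$
vertices of multiplicity~$k$, then
\be
\sum_{k\geq2} \binom k2 v_k = \binom L2 .
\label{eq:pairs}
\ee
We write $s_+ = \max(s,0)$.

{\bf The barrier at $3n$, and a configuration that passes it.}
Elkies's configuration for even~$n$ consists of two nested stars with
\hbox{$(n+1)$-fold} dihedral symmetry, together with their axes.  For odd
$n$ he finds $3n+1$ lines of~$n$ in general, and $3n+4$ lines of at
least~$n$ when $n\equiv-1 \bmod 12$.  His Questions 1a and~1b may be put
together as follows.

{\bf Question 1}\/: {\em Is $t_n(n^2)=T_n(n^2)=3n+3$ for even $n\geq4$?
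What is the truth for odd~$n$?}

There is a reason for the constant~$3$.  If $cn$ lines contain $n$ of the
$n^2$ points each, then an average point lies on $c$ of the lines.  For a
fixed $c>3$ it follows from (\ref{eq:pairs}) and Cauchy--Schwarz that a
positive proportion of the points lie on four or more lines.  Cubic
curves, the usual source of good orchards, supply triple points in
abundance.  But by a theorem of Elekes and Szab\'o~\cite{ES}, no
irreducible curve of bounded degree in the dual plane supplies
quadratically many quadruple points.  We use arithmetic instead.

Say that a point $(p_1:p_2:p_3)$, or a line $u_1X_1+u_2X_2+u_3X_3=0$, has
{\em type}\/ $abc$ if its coordinates are $a,b,c$ up to order and signs.
Take the $58$ lines of types
$$
110,\quad 111,\quad 210,\quad 211,\quad 221,\quad 310.
$$
These are the lines whose primitive coefficient vectors satisfy
$2\leq|u|^2\leq10$.  Take also the $325$ points of the following types:
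$$
\begin{array}{ll}
100,\ 111,\ 110 & \text{($3$, $4$ and $6$ points);}\\
210,\ 211,\ 221,\ 311,\ 322,\ 331,\ 332,\ 411 & \text{($12$ points each);}\\
321,\ 421,\ 431,\ 432,\ 521,\ 531,\ 621,\ 652,\ 931 & \text{($24$ points each).}
\end{array}
$$
By symmetry it is enough to inspect one line of each type.  Table~1 gives
the result, with exponents showing how many points of each type occur.
$$
\begin{array}{c|l|c}
\text{line} & \text{points on it} & \text{total}\\ \hline
110 & 100^1\ 110^1\ 111^2\ 211^2\ 221^2\ 311^2\ 322^2\ 331^2\ 332^2\ 411^2 & 18\\
111 & 110^3\ 211^3\ 321^6\ 431^6 & 18\\
210 & 100^1\ 210^1\ 211^2\ 221^2\ 321^2\ 421^4\ 432^2\ 521^2\ 621^2 & 18\\
211 & 110^1\ 111^1\ 210^2\ 311^2\ 321^2\ 421^2\ 432^2\ 521^2\ 531^4 & 18\\
221 & 110^1\ 210^2\ 221^2\ 322^2\ 411^1\ 431^2\ 432^2\ 621^2\ 652^4 & 18\\
310 & 100^1\ 311^2\ 321^2\ 331^2\ 431^2\ 531^2\ 621^2\ 652^2\ 931^4 & 19
\end{array}
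$$
\centerline{Table 1}

Each point of type $931$ lies on two lines of type $310$ and on no other
line of the arrangement.  Among the six lines $(1,\pm3,0)$, $(0,1,\pm3)$,
$(\pm3,0,1)$, any two from different pairs meet in such a point.  We can
therefore delete three points of type $931$ so that each of these six
lines loses exactly one.  Do the same for the other six lines of
type~$310$.  This leaves $319$ points, with exactly $18$ on every line.
Adding five points off the lines gives
\be
t_{18}(18^2) \geq 58 > 3\cdot18+3 .
\label{eq:18}
\ee
We next show that this kind of configuration gains a fixed proportion
as $n\to\infty$.

{\bf Lines with small integer coefficients.}
For a primitive $u\in\Z^3$ let $\ell_u=\ell_{-u}$ be the line
$u\cdot X=0$.  Let $R$ be a large real number, and let $\A$ be the
arrangement of all the $\ell_u$ with $|u|\leq R$.  The {\em size}\/ of
$\ell_u$ is $|u|^2/R^2\in(0,1]$.

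Represent a rational point by a primitive vector~$p$.  The lines through
it correspond to the pairs $\pm u$ of primitive vectors in the plane
lattice $\Lambda_p=\Z^3\cap p^\perp$, which has covolume~$|p|$.
Call $v\in\Z^3$ a {\em partner}\/ of~$u$ if $u\times v$ is primitive.
This says that $u,v$ is a basis of $\Lambda_p$ for $p=u\times v$.

{\bf Lemma 1.} {\em Let $\ell_u\in\A$.  The map $v\mapsto\ell_u\cap\ell_v$
is two-to-one from the partners of $u$ with
$$
|v|\leq R,\qquad |v+u|\leq R,\qquad |v-u|>R
$$
onto the heavy vertices on~$\ell_u$.  It is also two-to-one from the
partners with
$$
|v|\leq R,\qquad |v+u|>R,\qquad |v-u|>R
$$
onto the double vertices on~$\ell_u$.}

{\em Proof.}  Fix a rational point $p$ on $\ell_u$, and extend $u$ to a
basis $u,v$ of~$\Lambda_p$.  The partners of $u$ in $\Lambda_p$ are the
vectors $\pm(v+ju)$ with $j\in\Z$.  By convexity, the $j$ with
$|v+ju|\leq R$ form a string of $s\geq0$ consecutive integers.
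The multiplicity of $p$ is at least $s+1$.

Suppose that the ball of radius $R$ contains a primitive vector
$w=hv+ju$ with $h\geq2$.  Then it contains the segment with endpoints
$w/h\pm(1-1/h)u$.  Since $h\nmid j$, this segment contains the two
vectors $v+\lfloor j/h\rfloor u$ and $v+\lceil j/h\rceil u$, so $s\geq2$.
Hence $p$ is double exactly when $s=1$, and heavy exactly when $s\geq2$.
In each case the stated conditions pick out the first member of the
string and the first member of its negative.  \done

Primitive vectors are equidistributed in $\Z^3$ with density
$1/\zeta(3)$.  We need to know that the partners of a typical $u$ are
equidistributed with density $1/\zeta(2)$.  Let $B$ be the closed unit
ball in~$\R^3$.

{\bf Lemma 2.} {\em Let $f$ be a bounded, Borel, Riemann integrable
function on $B\times B$.  Then, as $R\to\infty$,
$$
\sum_u \Biggl| \, \sum_v f\Bigl(\frac uR,\frac vR\Bigr)
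 - \frac{R^3}{\zeta(2)} \int_B f\Bigl(\frac uR,w\Bigr)\,dw \, \Biggr|
 = o(R^6),
$$
where $u$ runs over the primitive vectors with $|u|\leq R$, and $v$ over
the partners of $u$ with $|v|\leq R$.}

{\em Proof.}  By squeezing $f$ between continuous functions we may assume
that $f$ is continuous.  Fix~$Y$, and call $v$ a {\em near partner}\/ of
$u$ if no prime $q\leq Y$ divides $u\times v$.  As $u$ is primitive,
$q$ divides $u\times v$ exactly when $v\in\Z u+q\Z^3$, a subgroup of
index~$q^2$.  So the near partners form a union of residue classes to the
fixed modulus $\prod_{q\leq Y}q$, of density $\prod_{q\leq Y}(1-q^{-2})$.
With near partners in place of partners and this density in place of
$1/\zeta(2)$, each term of the outer sum is therefore $o(R^3)$,
uniformly in~$u$.

Every partner is a near partner.  If a near partner $v$ is not a partner,
then $u\times v=gp$ with $p$ primitive and $g>Y$, so $|p|\leq R^2/Y$.
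Suppose that $\Lambda_p$ has $m$ points in the disc of radius~$R$.  They
are not collinear, so their convex hull contains $m-2$ non-overlapping
lattice triangles, each of area at least $|p|/2$.  Thus
$m\leq 2+2\pi R^2/|p|=O(R^2/|p|)$.  The number of such pairs $(u,v)$
is then
$$
O\Bigl(\sum_{0<|p|\leq R^2/Y} \frac{R^4}{|p|^2}\Bigr) = O(R^6/Y).
$$
Now let $R\to\infty$ and then $Y\to\infty$.  \done

The natural unit for what follows, and the only constant we shall need,
are
$$
U = \frac{3R^3}{\pi} = \frac{\pi R^3}{2\zeta(2)},
\qquad
\kappa = \frac{\pi^2}{3\zeta(3)} = 2.73686\ldots\,.
$$
For quantities attached to the lines of $\A$, we write $\approx$ for
equality up to errors whose absolute values, summed over all the lines,
are $o(U^2)$.

{\bf Lemma 3.} {\em
{\rm(a)} The number of lines of $\A$ with size in a fixed interval $J$ is
$(\kappa\int_J\sqrt x\,dx+o(1))\,U$.

{\rm(b)} The number of heavy vertices on a line of size $x$ is
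$\approx U\sqrt x\,(1-\frac7{12}x)$.

{\rm(c)} Let $\chi$ be bounded and piecewise continuous on $[0,1]^2$.
Give a double vertex on a line of size $x$ the weight $\chi(x,y)$, where
$y$ is the size of the other line through it.  The total weight on the
line is
$$
\approx \frac U{\sqrt x}\int_0^1\chi(x,y)\,(x+y-1)_+\,dy .
$$

{\rm(d)} $\A$ has at most $(\kappa/12+o(1))\,U^2$ heavy vertices.}

{\em Proof.}  (a) The shell of squared radii $[x,x+dx]$ has volume
$2\pi\sqrt x\,dx$, each line has two coefficient vectors, and
$\pi R^3/\zeta(3)=\kappa U$.

For (b) and (c), put $\xi=u/R$, so that $|\xi|^2=x$.  By Lemmas 1 and~2,
each count is $U/\pi$ times the corresponding volume or integral.

(b) Two unit balls whose centers are at distance $d\leq2$ meet in volume
$V(d)=\pi(\frac43-d+\frac1{12}d^3)$.  If $w\pm\xi\in B$ then $w\in B$.  So
the region defined by $w\in B$, $w+\xi\in B$, $w-\xi\notin B$ has volume
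$V(\sqrt x)-V(2\sqrt x)=\pi\sqrt x\,(1-\frac7{12}x)$.

(c) Put $y=|w|^2$ and $b=2\xi\cdot w$.  On a sphere $y={\rm const}$,
the variable $b$ is uniformly distributed on $|b|\leq2\sqrt{xy}$.
Hence Lebesgue measure $dw$ becomes $\frac{\pi}{2\sqrt x}\,dy\,db$.
The conditions $|w\pm\xi|>1$ say that $|b|<x+y-1$, and this interval lies
within $|b|\leq2\sqrt{xy}$.  Integrating over $b$ gives the claim.

(d) Each $\Lambda_p$ has a reduced basis, with $|u|\leq|v|$ and
$0\leq2u\cdot v\leq|u|^2$.  Then $|v|\leq|u-v|$, and for integers
$i,j\neq0$ we have
$$
|iu+jv|^2-|u-v|^2 \geq (i^2+j^2-|ij|-1)\,|u|^2 \geq 0 .
$$
If $p$ is heavy, the ball contains a primitive vector of $\Lambda_p$ other
than $\pm u,\pm v$, so $|u-v|\leq R$.  Thus each heavy vertex yields two
pairs $\pm(u,v)$ of partners in the region
$$
x\leq y\leq z\leq\min(1,x+y),
$$
where $x,y,z$ are the squared lengths of $u/R$, $v/R$, $(u-v)/R$.
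By the computations in (a) and~(c), Lebesgue measure on $\R^6$ becomes
$\pi^2\,dx\,dy\,dz$.  The region has volume $\int_0^1(z^2/4)\,dz=1/12$.
By Lemma~2, the number of heavy vertices is asymptotically at most
$$
\frac12\cdot\frac{R^6}{\zeta(2)\zeta(3)}\cdot\frac{\pi^2}{12}
= \frac{\kappa}{12}\,U^2 .  \eqno{\Box}
$$

{\bf Choosing the double vertices.}
By Lemma~3, a line of size $x$ has about $U\sqrt x\,(1-x/12)$ vertices
in all.  The smallest lines have too few to be useful, so we discard them.
Put
$$
\alpha = 0.46^2 = 0.2116, \qquad \nu = 0.506,
$$
and let $\Sh$ be the set of lines of $\A$ with size at least~$\alpha$.
We aim for $n=\nu U$ points on each line of~$\Sh$, and we shall plant all
the heavy vertices.  A line of size $x$ then needs about $UD(x)/\sqrt x$
more points, where
$$
D(x) = \nu\sqrt x - x + \tfrac7{12}x^2 .
$$
This demand is positive, because the maximum of
$\sqrt x\,(1-\frac7{12}x)$ is $4/(3\sqrt7)<0.504$.

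A double vertex serves two lines at the price of one point, so we want to
meet the demand with double vertices wherever possible.  The next lemma
shows that almost all of it can be met in this way.  We use the following
values, rounded to five places:
$$
\begin{array}{c|ccccccc}
x & 0.26 & 0.3 & 0.4 & 0.5 & 0.52 & 0.6 & 1\\ \hline
D(x) & .03744 & .02965 & .01336 & .00363 & .00262 & .00195 & .08933
\end{array}
$$
\centerline{Table 2}

\noindent
We also use $D'(0.6)=0.0266\ldots$, and the bound
$D''(x)=\frac76-\frac\nu4x^{-3/2}>0.8$ on $[\frac12,1]$.
The antiderivative $\frac23\nu x^{3/2}-\frac12x^2+\frac7{36}x^3$ gives
\be
\int_\alpha^{1/2}D = 0.006281\ldots, \qquad
\int_{1/2}^1D = 0.013206\ldots\,.
\label{eq:ints}
\ee

{\bf Lemma 4.} {\em There is a symmetric, piecewise continuous function
$\chi:[\alpha,1]^2\to[0,1]$ such that
$$
\mu(x) := \int_\alpha^1\chi(x,y)\,(x+y-1)_+\,dy
$$
satisfies $\mu\leq D$ on $[\alpha,1]$ and
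$\int_\alpha^1(D-\mu)<0.00084$.}

{\em Proof.}  We serve the lines of size at most $\frac12$ first.  For
$\alpha\leq x\leq\frac12<y\leq1$ put
$$
\chi(x,y)=\chi(y,x)=\phi(x) := \min\bigl(1,\,2D(x)/x^2\bigr).
$$
For $x\leq\frac12$ this gives $\mu(x)=\min(D(x),x^2/2)$.
The derivative of $2D(x)/x^2$ is $2x^{-2}-3\nu x^{-5/2}$, which is
negative for $x\leq\frac12$.  So $\phi$ is nonincreasing, and Table~2
gives
$$
\phi(0.26)=1,\qquad \phi(0.3)<\tfrac23,\qquad \phi(0.4)<0.17 .
$$
For $y\geq\frac12$, the demand already met and the demand remaining are
$$
W(y)=\int_\alpha^{1/2}\phi(x)\,(x+y-1)_+\,dx
\qquad\text{and}\qquad G(y)=D(y)-W(y).
$$

We claim that $G>0$.  On $[0.5,0.6]$ we have
$W\leq W(0.6)\leq0.17\cdot0.005=0.00085$, while Taylor's formula gives
$D\geq D(0.6)-D'(0.6)^2/1.6>0.0014$.  Next, $W'(0.6)\leq0.017$, so
$G'(0.6)>0.009$.  Also $W''(y)=\phi(1-y)$ for $y<1-\alpha$, and $W''(y)=0$
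for $y>1-\alpha$.  Therefore $G''>0.13$ on $(0.6,0.7)$, $G''>-0.2$ on
$(0.7,0.8)$ except at the single point $1-\alpha$, and $G''>0$ on
$(0.8,1)$.  Since $0.009+0.013-0.02>0$, the function $G$ increases on
$[0.6,1]$.  This proves the claim.

We now match the large lines among themselves.  Put $Z=\int_{0.52}^1G$ and
$$
\chi(x,y)=\frac{G(x)\,G(y)}{Z\,(x+y-1)}
\qquad (0.52\leq x,y\leq1),
$$
and put $\chi=0$ wherever it is not yet defined.  Then $\mu=W+G=D$ on
$[0.52,1]$, and $\mu=W<D$ on $(0.5,0.52)$.

We must check that $\chi\leq1$.  By convexity,
$\int_{0.5}^{0.52}D<0.000073$.  Also
$\int_{1/2}^1W=\int_\alpha^{1/2}\mu\leq\int_\alpha^{1/2}D$.
With (\ref{eq:ints}), these give
$$
Z > 0.013206-0.000073-0.006282 > 0.0068 .
$$
Since $\phi=1$ on $[0.22,0.26]$, we have $W(y)\geq0.04\,(y-0.76)$, and so
$$
0<G(y)\leq F(y):=D(y)-0.04\,(y-0.76).
$$
The function $F$ is positive and convex, so $F^2$ is convex.  From
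$F(0.52)<0.0123$ and $F(1)<0.08$ we see that $F(y)^2\leq Z\,(2y-1)$ at both
ends of $[0.52,1]$, and hence throughout.  Therefore
$$
G(x)\,G(y)\leq\tfrac12\bigl(F(x)^2+F(y)^2\bigr)\leq Z\,(x+y-1),
$$
as required.

It remains to bound the shortfall.  On $[\alpha,\frac12]$ we have
$D-\mu=H_+$, where $H(x)=\nu\sqrt x-x+x^2/12$.  This function is concave
there, with $H(\alpha)<0.025$ and $H'(\alpha)<-0.41$.  So its positive
part has integral less than $0.025^2/0.82<0.000763$.  The interval
$(0.5,0.52)$ contributes less than $0.000073$, and the rest contributes
nothing.  \done

{\bf Planting the orchard.}
Given a large integer~$n$, choose $R$ so that $n=\nu U$.  Plant every
heavy vertex of~$\A$.  Plant each double vertex of $\A$ whose two lines
are both in $\Sh$ independently, with probability $\chi(x,y)$, where $x$
and $y$ are the sizes of those lines.

The number of double vertices planted on one line has variance $O(U)$,
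and there are $O(U)$ lines.  So for some outcome, which we fix, the
absolute deviations of these numbers from their means have sum
$O(U^{3/2})$.  By Lemma~3(b,c), a line $\ell\in\Sh$ of size $x$ now
carries
\be
n-\frac{U}{\sqrt x}\,\bigl(D(x)-\mu(x)\bigr)+e_\ell
\label{eq:load}
\ee
planted points, where $\sum_\ell|e_\ell|=o(U^2)$.  By Lemma~3(a,c), the
number of planted double vertices is
$(\frac\kappa2\int_\alpha^1\mu+o(1))\,U^2$.

Go through the lines of $\Sh$ in turn, deleting planted points from each
until it has at most~$n$.  Because $\mu\leq D$, formula (\ref{eq:load})
shows that only $o(U^2)$ points are deleted.  The squares of the
multiplicities of all the vertices have sum $O(U^2)$, by
(\ref{eq:pairs}).  So by Cauchy--Schwarz only $o(U^2)$ incidences are
lost.

Now bring each line of $\Sh$ up to exactly $n$ points, using rational
points that lie on no other line of~$\Sh$.  By (\ref{eq:load}) and
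Lemma~3(a), this takes at most
$(\kappa\int_\alpha^1(D-\mu)+o(1))\,U^2$ points.  With Lemma~3(d), the
total number of points is at most $(C+o(1))\,U^2$, where
\begin{align*}
C &= \kappa\Bigl(\frac1{12}+\frac12\int_\alpha^1D
      +\frac12\int_\alpha^1(D-\mu)\Bigr)\\
  &< \kappa\Bigl(\frac1{12}+\frac{0.01949}2+\frac{0.00084}2\Bigr)
   < 0.0935\,\kappa < 0.2559 .
\end{align*}
Since $\nu^2=0.256036$, we have used fewer than $n^2$ points once $n$ is
large.  We make up the number with rational points on none of the lines.
Finally, Lemma~3(a) gives
\be
\frac{|\Sh|}{n}\ \longrightarrow\
\frac{2\kappa\,(1-0.46^3)}{3\nu} = 3.254\ldots > \frac{13}4 .
\label{eq:ratio}
\ee

{\bf Upper bounds, and Brass transversals.}
Melchior's inequality~\cite{Melchior} says that
$v_2\geq3+\sum_{k\geq4}(k-3)v_k$ unless all the lines are concurrent.
Shnurnikov~\cite{Shnurnikov} proved that
$v_2+\frac32v_3\geq8+\sum_{k\geq4}(2k-\frac{15}2)v_k$ under the hypothesis
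of the next lemma.  In the argument below these would give
$T_n(n^2)<6n$ and $T_n(n^2)<5n$ respectively.  We use an inequality of
the same family that suits our purpose better.  For simplicial
arrangements it reduces to a known lower bound on $v_3$; see~\cite{Geis}.

{\bf Lemma 5.} {\em Suppose that no point lies on $L-2$ or more lines of
an arrangement of $L$ lines in the real projective plane.  Then
$$
v_2+v_3 \ \geq\ 7+\sum_{k\geq4}(2k-7)\,v_k .
$$}

{\em Proof.}  The lines cut the plane into polygons.  Let $V$, $E$, $F$
be the numbers of vertices, edges and faces, so that $V=\sum v_k$,
$E=\sum kv_k$ and $V-E+F=1$.  Give a face with $s$ sides and $j$ double
corners the charge $5s-14-j$.  The total charge is
$$
10E-14F-4v_2 = 2\Bigl(\sum_k(7-2k)v_k-2v_2-7\Bigr),
$$
so we must show that it is nonnegative.

Call an edge {\em thin}\/ if both its ends are double.  Suppose that a
thin edge lies on the line~$b$, and that the other lines through its ends
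are $a$ and~$c$.  Any triangular face on this edge has its third corner
at $a\cap c$.  If the faces on both sides were triangles, then $a\cap b$
and $a\cap c$ would be the only vertices on~$a$.  All lines but $b$ would
then pass through $a\cap c$, contrary to hypothesis.

Similarly, consider a quadrilateral with four double corners, whose sides
lie in order on $a,b,c,d$.  If the faces across its sides on $b$ and $d$
were both triangles, then $a\cap b$, $a\cap d$ and $a\cap c$ would be the
only vertices on~$a$.  All lines but $b$ and $d$ would pass through
$a\cap c$, again contrary to hypothesis.  So such a quadrilateral shares
sides with at most two triangles.

Let each triangle take one unit of charge across each of its thin edges.
By the first observation, no triangle has to give.  A triangle starts with
$1-j$, and receives $1$ if $j=2$ and $3$ if $j=3$.  A quadrilateral starts
with $6-j\geq2$ and gives at most~$2$, since for $j\leq3$ it has at most
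two thin edges.  A face with $s\geq5$ starts with at least
$4s-14\geq s$ and gives at most~$s$.  Thus no face ends with negative
charge.  \done

Suppose now that $n\geq2$, and that some set of $n^2$ points has at least
$(6-\sqrt2)n$ lines with $n$ or more points each.  Keep exactly
$L=\lceil(6-\sqrt2)n\rceil$ of these lines.  No $L-2$ of them are
concurrent, because $(L-2)(n-1)>n^2$.  By (\ref{eq:pairs}) and Lemma~5,
$$
\binom L2 \geq 7+\sum_{k\geq3}g(k)\,v_k,
\qquad\text{where}\quad g(k)=\binom k2+2k-7 .
$$
For $k\geq3$ we have $g(k)>0$ and
$g(k)-(6k-17)=\frac12(k-4)(k-5)\geq0$.  For $k\leq2$ we have $6k-17<0$.
Summing $6k-17$ over our $n^2$ points, where $k$ is the number of the $L$
lines through the point, we get
$$
\binom L2 > 6Ln-17n^2 .
$$
Hence $(L-6n)^2>2n^2$, which contradicts the choice of~$L$.

We turn to the other problem in~\cite{Elkies}, which comes from a
recursive construction of Brass~\cite{Brass}.

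{\bf Question 2}\/: {\em Given $N$ parallel lines, how many further
lines, not parallel to them, can be drawn so that together they meet each
of the $N$ lines in at most $N$ points?}

Elkies obtains between $2N$ and $2N+3$ such transversals, and deduces
lower bounds for the number of \hbox{$N$-point} lines in sets with no
$N+1$ points collinear.  That application has since been superseded by
Solymosi and Stojakovi\'c~\cite{SS}, whose method does not use
Question~2.

Suppose that $N\geq4$ and that there are $M=\lceil(5-\sqrt3)N\rceil$
transversals.  No point is on more than $\max(N,M+1)<M+N-2$ of the $M+N$
lines, so Lemma~5 applies.  It says that the vertices have total weight at
least~$7$, where a vertex of multiplicity $k$ has weight $w(k)$, with
$w(2)=1$ and $w(k)=7-2k$ for $k\geq3$.

The common point of the parallel lines has negative weight.  A vertex on
none of the parallel lines has weight at most~$1$, and accounts for at
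least one pair of transversals.  There remain at most $N^2$ vertices.
Each lies on one of the parallel lines and on some number $m\geq1$ of
transversals, and these numbers $m$ have sum~$MN$.  Summing over these
vertices, we obtain
$$
\binom M2 \ >\ \sum\Bigl(\binom m2-w(m+1)\Bigr)
\ \geq\ \sum(5m-11) \ \geq\ 5MN-11N^2 .
$$
The middle step holds term by term: the difference is $5$ for $m=1$, and
$\frac12(m-3)(m-4)$ for $m\geq2$.  Hence $(M-5N)^2>3N^2$, again a
contradiction.

Together with (\ref{eq:18}) and (\ref{eq:ratio}), this proves:

{\bf Theorem~1.}  {\em
{\rm(a)} We have $t_{18}(18^2)\geq58$, and for every sufficiently
large~$n$,
$$
t_n(n^2) \geq \frac{13}4\,n .
$$
Both bounds are attained by points with rational coordinates.

{\rm(b)} For every $n\geq2$ we have $T_n(n^2)<(6-\sqrt2)\,n$.

{\rm(c)} For every $N\geq4$, the number of transversals in Question~2 is
less than $(5-\sqrt3)\,N$.}

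The construction leaves a positive proportion of the $n^2$ points unused.
Taking $n=\lceil\sqrt N\,\rceil$, we therefore also get the result in
Erd\H{o}s's formulation: for every large~$N$, some set of $N$ points has
at least $\frac{13}4\sqrt N$ lines with $\sqrt N$ or more points each.
Table~3 summarizes the leading constants.
$$
\begin{array}{c|ccc}
 & \text{earlier lower bound} & \text{new lower bound} & \text{upper bound}\\ \hline
\text{Question 1} & 3 & 3.25 & 4.585\ldots\\
\text{Question 2} & 2 & \text{---} & 3.267\ldots
\end{array}
$$
\centerline{Table 3}

Several questions remain.  Does $T_n(n^2)/n$ tend to a limit, and is it
less than~$4$?  What is the least even $n$ for which $3n+3$ can be
exceeded?  We have not checked whether some line outside $\Sh$ contains
more than $n$ of our points; can Theorem~1(a) be proved with no $n+1$
points collinear?  Is $2$ the true constant in Question~2?

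{\bf More about Table~1 and symmetries.}
The symmetry in our example is octahedral, where that of Elkies's stars
is dihedral.  For $R^2=3$, the arrangement $\A$ consists of the $13$ lines
that Elkies derives from the cube in the last part of~\cite{Elkies}.
Table~1 comes from enlarging $R^2$ to~$10$ and discarding the three
smallest lines.  In the same place he describes icosahedral configurations
with small coordinates in $\Z[(1+\sqrt5)/2]$.  It would be interesting to
know whether lines of bounded height over that ring give a constant larger
than $13/4$.

{\bf Account and acknowledgements.}
Both questions are taken from~\cite{Elkies}.  We know Sah's construction
and Erd\H{o}s's suggestion only through the account in~\cite{Bloom}.
Counting rational lines and points by height is classical; see for
instance Schmidt~\cite{Schmidt}.  Lemma~2 is a standard kind of sieve
estimate, and the proof of Lemma~5 follows the use of Euler's formula by
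Melchior and Shnurnikov.  All decimals in the proofs are values of the
explicit elementary functions displayed there, and can be checked by hand.

\begin{thebibliography}{99}
\bibitem{Bloom} Bloom, Thomas F.:
  Erd\H{o}s Problem \#1069, online at {\sf www.erdosproblems.com}.
\bibitem{Brass} Brass, Peter:
  On point sets without $k$ collinear points, pages 185--192 in
  {\em Discrete Geometry} (A.~Bezdek, ed.), Marcel Dekker, 2003.
\bibitem{ES} Elekes, Gy\"orgy; Szab\'o, Endre:
  On triple lines and cubic curves --- the orchard problem revisited,
  {\sf arXiv:1302.5777}.
\bibitem{Elkies} Elkies, Noam D.:
  On some points-and-lines problems and configurations,
  {\sf arXiv:math/0612749}.
\bibitem{Geis} Geis, David:
  Combinatorics of free and simplicial line arrangements,
  {\sf arXiv:1809.09362}.
\bibitem{Melchior} Melchior, Eberhard:
  \"Uber Vielseite der projektiven Ebene,
  {\em Deutsche Math.}\ {\bf 5} (1941), 461--475.
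\bibitem{Sah} Sah, Chih-Han:
  The rich line problem of P.~Erd\H{o}s (1987), as cited in~\cite{Bloom}.
\bibitem{Schmidt} Schmidt, Wolfgang M.:
  Asymptotic formulae for point lattices of bounded determinant and
  subspaces of bounded height,
  {\em Duke Math.\ J.}\ {\bf 35} (1968), 327--339.
\bibitem{Shnurnikov} Shnurnikov, Igor N.:
  A $t_k$ inequality for arrangements of pseudolines,
  {\em Discrete Comput.\ Geom.}\ {\bf 55} (2016), 284--295.
\bibitem{SS} Solymosi, J\'ozsef; Stojakovi\'c, Milo\v{s}:
  Many collinear $k$-tuples with no $k+1$ collinear points,
  {\em Discrete Comput.\ Geom.}\ {\bf 50} (2013), 811--820.
\bibitem{ST} Szemer\'edi, Endre; Trotter, William T.:
  Extremal problems in discrete geometry,
  {\em Combinatorica} {\bf 3} (1983), 381--392.
\end{thebibliography}
\end{document}
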